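\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}[defi]{Example}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\Zb}{\overline{\ZZ}}
\newcommand{\OO}{\mathcal O}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{\Large\bfseries Universal Gradings of Reduced Orders\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent By a theorem of Lenstra and Silverberg, every reduced order
has a grading from which all its gradings by abelian groups are
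induced. The known algorithm for finding it is exponential in the
number of minimal primes. We give a deterministic algorithm that runs
in polynomial time for all reduced orders. It needs neither the
factorisation of the discriminant nor an unproved hypothesis. The main
tool is the fact that, over the $p$-adic integers, the gradings by a
cyclic $p$-group are exactly the automorphisms of a cyclotomic base
change which satisfy one congruence. As a consequence, the maximal
representation of a reduced order as a group ring can also be found in
polynomial time.
\end{abstract}

\section{Introduction}\label{intro}

All rings, except rings of matrices, are commutative and have a unit
element. Grading groups are abelian and written additively. An
\emph{order} is a ring whose additive group is free of finite positive
rank. It is \emph{reduced} if $0$ is its only nilpotent element and
\emph{connected} if $0$ and $1$ are its only idempotents. We write
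$\mu_m(A)$ for the group of solutions of $z^m=1$ in a ring $A$. For an
algebraic number $z$ let $\|z\|$ be the largest absolute value of its
complex conjugates. For a matrix of algebraic numbers, $\|\cdot\|$ is
the maximum over the entries.

Unless stated otherwise, $R$ is a reduced order of rank $n$. It is
given by the integers $c_{ijl}$ with $b_ib_j=\sum_lc_{ijl}b_l$ for a
basis $b_1,\ldots,b_n$, and $C\geq2$ is an integer bounding their
absolute values. Linear maps are identified with their matrices in
this basis. \emph{Polynomial time} means that the algorithm is
deterministic and that its number of bit operations is bounded by a
polynomial in $n$, $\log C$ and the length of any further input.

\begin{defi}
A \emph{$D$-grading} of $R$ is a decomposition
$R=\bigoplus_{d\in D}R_d$ with $R_dR_e\subseteq R_{d+e}$. Its
\emph{support} is the set of all $d$ with $R_d\neq0$. A homomorphism
$f:D\to E$ \emph{induces} the $E$-grading with components
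$\bigoplus_{f(d)=e}R_d$. The $D$-grading is \emph{universal} if every
grading of $R$, by any group $E$, is induced by exactly one
homomorphism $D\to E$.
\end{defi}

The powers of a non-zero element of $R_d$ are non-zero, and at most
$n$ components are non-zero. So \emph{every element of the support has
order at most $n$.}

Lenstra and Silverberg \cite{LS} proved that every reduced order has a
universal grading. Their proof splits a Euclidean lattice into
indecomposable orthogonal summands, a task for which no polynomial-time
method is known. Van Gent \cite{vG} computes the universal grading in
time $\ell^{O(m)}$, where $\ell$ is the length of the input and $m$ is
the number of minimal primes of $R$. He goes through the gradings of
$\QQ\otimes R$ by cyclic groups of prime power order, and there can be
exponentially many of these. Lenstra, Silverberg and van Gent
\cite{LSvG} use the universal grading to write $R$ as a group ring
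with the largest possible group. Their algorithm takes polynomial time
if $R$ is additively generated by elements $a$ with $a^j=a$ for some
$j>1$, and time $\ell^{O(m)}$ in general. To our knowledge it has
remained open whether the two problems can be solved in polynomial
time. Theorems \ref{main} and \ref{groupalg} show that they can.

We shall use a second system of coordinates. Let $X$ be the set of the
$n$ ring homomorphisms $R\to\Qb$, and put
\[
V:=(x(b_i))_{x\in X,\,1\leq i\leq n},\qquad \delta:=(\det V)^2,\qquad
H:=(n^2C)^n .
\]
The matrix $V$ describes the isomorphism $\Qb\otimes R\cong\Qb^X$. It
occurs only in the proofs and is never computed.

\begin{prop}\label{coord}
$(1)$ The number $\delta$ is an integer with $0<|\delta|\leq H^2$. The
entries of $V$ and $\delta V^{-1}$ are algebraic integers, and
$\|V\|,\|V^{-1}\|\leq H$.

\noindent$(2)$ For $M\in\Mat_n(\ZZ)$ the $(x,y)$-entry of $VMV^{-1}$
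lies in the field generated by $x(R)$ and $y(R)$, which has degree at
most $n^2$.

\noindent$(3)$ For a field $\Omega\supseteq\Qb$, the automorphisms of
the $\Omega$-algebra $\Omega\otimes R$ are the matrices
$\sigma=V^{-1}PV$ with $P$ a permutation matrix. They satisfy
$\|\sigma\|\leq nH^2$.
\end{prop}

\begin{proof}
The number $x(b_i)$ is an eigenvalue of $(c_{ijl})_{j,l}$. So it is an
algebraic integer with $\|x(b_i)\|\leq nC$, and every minor $z$ of $V$
has $\|z\|\leq n!\,(nC)^n\leq H$. The matrix $T:=V^{\mathrm t}V$ of
the trace form has integer entries and determinant $\delta\neq0$. Now
(1) and (2) follow from Cramer's rule and
$V^{-1}=T^{-1}V^{\mathrm t}$. Part (3) holds because the automorphisms
of $\Omega^X$ are the permutations of the coordinates.
\end{proof}

Let $\zeta$ be a root of unity of order $q$. A $\ZZ/q$-grading of $R$
with projectors $P_j$ is determined by its \emph{associated
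automorphism}
\[
\sigma=\sum\nolimits_{j\in\ZZ/q}\zeta^jP_j
\]
of $\ZZ[\zeta]\otimes R$. This translation also underlies \cite{vG}.
Since the $P_j$ have sum $1$, we have $\sigma\equiv1$ modulo
$\zeta-1$.

\section{Graded reduced orders}\label{graded}

In this section we show that the last congruence characterises the
gradings of $\ZZ_p\otimes R$ by cyclic $p$-groups. We then compute
these gradings and decide which of them come from $R$.

Until Theorem \ref{main} we fix a prime $p\leq n$ and an embedding
$\Qb\subseteq\Qb_p$. Let $\Zb_p$ be the valuation ring of $\Qb_p$, and
normalise the valuation $v$ by $v(p)=1$. Let $q=p^k$ be the largest
power of $p$ with $q\leq n$, let $\zeta\in\Qb$ have order $q$, and put
\[
\OO:=\ZZ_p[\zeta],\qquad \pi:=\zeta-1,\qquad
\mu_q:=\langle\zeta\rangle,\qquad d:=v(\delta).
\]
Then $\OO/\pi\OO=\FF_p$. The Galois group $\Delta$ of
$\QQ_p(\zeta)|\QQ_p$ consists of the maps $\tau_a:\zeta\mapsto\zeta^a$
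with $a$ prime to $p$. It acts on matrices entry by entry.

The next statement is a local form of the refinements of Minkowski's
lemma known from the theory of Galois stable finite matrix groups,
compare \cite{BK} and \cite{BM}. The comparison of $\tau_a(\sigma)$
with $\sigma^a$ is an idea from that theory. We give a full proof.

\begin{prop}\label{local}
Let $U\subseteq\GL_m(\OO)$ be a finite $\Delta$-stable group whose
elements are congruent to $1$ modulo $\pi$. Then there is a
decomposition $\ZZ_p^m=\bigoplus_iN_i$ such that every $\sigma\in U$
acts on every $\OO\otimes N_i$ as a scalar from $\mu_q$.
\end{prop}

\begin{proof}
Put $\eta:=\zeta^{q/p}$ and $\lambda:=\eta-1$. A root of unity
$\xi\neq1$ has $v(\xi-1)=1/\varphi(p^j)$ if its order is $p^j$, and
$v(\xi-1)=0$ if its order is not a power of $p$. If $\sigma\in U$ is
congruent to $1$ modulo some element of $\OO$, then so are its
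eigenvalues. Hence the eigenvalues of all $\sigma\in U$ lie in
$\mu_q$, the group $U$ is a $p$-group, and
\begin{equation}\label{mink}
\sigma\in U,\quad\sigma\equiv1\bmod\lambda\pi
\quad\Longrightarrow\quad\sigma=1 .
\end{equation}
We use induction on $m$. We may replace $U$ by $\mu_qU$, and we may
assume that $U\neq\mu_q$.

First we find a non-scalar element which is congruent to $1$ modulo
$\lambda$. The Galois group $\Delta_1$ of $\QQ_p(\zeta)|\QQ_p(\eta)$
is a $p$-group. So it fixes a non-trivial element $\sigma\mu_q$ of the
$p$-group $U/\mu_q$. For $A\in\Mat_m(\ZZ_p)$ the matrix
$\sigma A\sigma^{-1}-A$ is then fixed by $\Delta_1$, and its entries
lie in $\pi\OO\cap\ZZ_p[\eta]=\lambda\ZZ_p[\eta]$. Thus $\sigma$
commutes modulo $\lambda$ with all matrix units and is congruent to a
scalar $c$. An eigenvalue $\xi\in\mu_q$ of $\sigma$ satisfies
$\xi\equiv c\bmod\lambda$. After dividing $\sigma$ by $\xi$ we have a
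non-scalar element
\[
\sigma=1+\lambda N\in U,\qquad N\in\Mat_m(\OO),
\]
and its eigenvalues are powers of $\eta$.

Every $\rho\in U$ commutes with $\sigma$ modulo $\lambda\pi$. By
(\ref{mink}), $\sigma$ is central in $U$. Since
$(\eta^a-1)/\lambda\equiv a$ and $\tau_a(N)\equiv N$ modulo $\pi$, we
also have
\[
\tau_a(\sigma)\equiv1+a\lambda N\equiv\sigma^a\bmod\lambda\pi ,
\]
and (\ref{mink}) gives $\tau_a(\sigma)=\sigma^a$.

The numbers $\nu_j:=(\eta^j-1)/\lambda$, $0\leq j<p$, are distinct
modulo $\pi$. So the projector
$P_j=\prod_{i\neq j}(N-\nu_i)/(\nu_j-\nu_i)$ of $\sigma$ for the
eigenvalue $\eta^j$ has entries in $\OO$. Its conjugate $\tau_a(P_j)$
is the projector of $\sigma^a$ for the eigenvalue $\eta^{aj}$, which
is $P_j$ again. Hence $P_j\in\Mat_m(\ZZ_p)$. The summands of
$\ZZ_p^m=\bigoplus_jP_j\ZZ_p^m$ have rank less than $m$, and their
extensions to $\OO$ are $U$-stable because $\sigma$ is central. The
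induction hypothesis applies to the restrictions of $U$ to them.
\end{proof}

Let $U_p$ be the group of those automorphisms of the $\OO$-algebra
$\OO\otimes R$ which are congruent to $1$ modulo $\pi$. It is
$\Delta$-stable, and it is finite by Proposition \ref{coord}(3). The
eigenspaces of an algebra automorphism multiply according to their
eigenvalues. So Proposition \ref{local} yields:

\begin{cor}\label{localgrad}
The group $U_p$ is abelian of exponent dividing $q$. Its elements are
exactly the automorphisms associated with the $\ZZ/q$-gradings of the
$\ZZ_p$-algebra $\ZZ_p\otimes R$. The projectors $e_1,\ldots,e_r$ onto
the non-zero simultaneous eigenspaces of $U_p$ lie in $\Mat_n(\ZZ_p)$.
\end{cor}

Here $r\leq n$. If $\chi_i:U_p\to\mu_q$ is the character belonging to
$e_i$, then
\begin{equation}\label{proj}
e_i=\frac1{|U_p|}\sum_{\sigma\in U_p}\chi_i(\sigma)^{-1}\sigma .
\end{equation}
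In particular $e_i$ has algebraic entries, and $\|e_i\|\leq nH^2$.

Four lemmas lead to the main theorem. The first two compute the $e_i$
to a prescribed precision.

\begin{lem}\label{lift}
Let $s>d$ be an integer and $t:=s+3d$. Reduction modulo $p^s$ is
injective on $U_p$. If $\rho\in\GL_n(\OO)$ satisfies
$\rho\equiv1\bmod\pi$ and
\[
\rho(ab)\equiv\rho(a)\rho(b)\bmod p^t\qquad
\text{for all }a,b\in\OO\otimes R,
\]
then $\rho$ is congruent modulo $p^s$ to an element of $U_p$.
\end{lem}

\begin{proof}
The matrices $V$ and $p^dV^{-1}$ have entries in $\Zb_p$. If two
automorphisms of $\Qb_p\otimes R$ are congruent modulo $p^s$, their
permutation matrices are therefore congruent modulo $p^{s-d}$, and so
they are equal. This proves the first assertion.

By bilinearity the congruence for $\rho$ holds on $\Zb_p\otimes R$.
The columns $\varepsilon_y$, $y\in X$, of $V^{-1}$ are the primitive
idempotents of $\Qb_p\otimes R$. We take $a=p^d\varepsilon_y$ and
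$b=p^d\varepsilon_z$ and apply $x\in X$. For the entries $u_{xy}$ of
$V\rho V^{-1}$ this gives
\[
u_{xy}^2\equiv u_{xy},\qquad u_{xy}u_{xz}\equiv0\quad(y\neq z)
\qquad\bmod p^{t-2d}\,\Zb_p .
\]
As $t>2d$, each $u_{xy}$ is congruent to $0$ or $1$ modulo $p^{t-2d}$.
The resulting matrix $P$ of zeros and ones has at most one non-zero
entry in each row. Its determinant is congruent to the unit
$\det\rho$. So $P$ is a permutation matrix, and $\sigma:=V^{-1}PV$ is
an automorphism with $\sigma\equiv\rho\bmod p^s$. Every conjugate of
$\sigma$ over $\QQ_p(\zeta)$ has the same two properties and hence
equals $\sigma$. Thus $\sigma\in U_p$.
\end{proof}

The method of the following proof is the usual one for stabilisers in
unipotent matrix groups, cf.\ \cite{Luks}.

\begin{lem}\label{compute}
Given $w\geq1$, one can compute the following in time polynomial in
$n$, $\log C$ and $w$: the matrices $e_1,\ldots,e_r$ modulo $p^w$, and
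the values $\chi_i(\sigma_j)$ for some generators
$\sigma_1,\ldots,\sigma_l$ of $U_p$.
\end{lem}

\begin{proof}
Call $g_1,\ldots,g_l$ a \emph{chain} for a finite $p$-group $K$ if the
subgroups $K_i:=\langle g_i,\ldots,g_l\rangle$ satisfy $K_1=K$ and
$[K_i:K_{i+1}]=p$ for $1\leq i\leq l$. Let $\theta:K\to\FF_p$ be a
non-trivial homomorphism, and let $i$ be the last index with
$\theta(g_i)\neq0$. Delete $g_i$, and replace each $g_j$ with $j<i$ by
$g_j':=g_jg_i^{-a_j}$, where $0\leq a_j<p$ and
$\theta(g_j)=a_j\theta(g_i)$. The result is a chain for $\ker\theta$.
Indeed, $K_i\cap\ker\theta=K_{i+1}$. For $j<i$ the map $\theta$ is
surjective on $K_{j+1}$, so $K_{j+1}\cap\ker\theta$ has index $p$ in
$K_j\cap\ker\theta$, and $g_j'$ lies in the second group but not in
the first.

Put $s:=w+k+d$, $t:=s+3d$ and $N:=t\varphi(q)$. We compute in the ring
$S:=\OO/p^t\OO=\OO/\pi^N\OO$, which is the quotient of
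$(\ZZ/p^t)[Z]$ by the $q$-th cyclotomic polynomial. Let
$G\subseteq\GL_n(S)$ be the group of all matrices congruent to $1$
modulo $\pi$. For $1\leq a<N$ the rule $1+\pi^aA\mapsto A\bmod\pi$
maps the matrices congruent to $1$ modulo $\pi^a$ homomorphically onto
the additive group $\Mat_n(\FF_p)$. Hence the matrices
$1+\pi^aE_{uv}$, with $E_{uv}$ the matrix units, form a chain for $G$
when they are ordered by increasing $a$. Its length is less than
$n^2N$.

Let $W\cong S^{n^3}$ be the module of bilinear maps
$S^n\times S^n\to S^n$, and let $\beta\in W$ be the multiplication of
$S\otimes R$. The group $G$ acts on $W$ by
$(g\gamma)(a,b)=g\,\gamma(g^{-1}a,g^{-1}b)$, and it acts trivially on
each quotient $\pi^jW/\pi^{j+1}W$. Let $G_j$ be the stabiliser of
$\beta$ modulo $\pi^j$. Then $G_1=G$, and for $1\leq j<N$ the map
\[
G_j\longrightarrow\pi^jW/\pi^{j+1}W\cong\FF_p^{n^3},\qquad
g\longmapsto g\beta-\beta ,
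\]
is a homomorphism with kernel $G_{j+1}$. We apply the first paragraph
to its coordinates one after the other. After fewer than $n^3N$ steps
we have a chain for $G_N$. Each step takes polynomial time, since
$p\leq n$ and the chains do not grow.

By Lemma \ref{lift}, the groups $G_N$ and $U_p$ have the same image
modulo $p^s$, and $U_p$ is isomorphic to this image. So we know
generators $\sigma_1,\ldots,\sigma_l$ of $U_p$ modulo $p^s$, and
therefore their projectors
$q^{-1}\sum_{a=0}^{q-1}\zeta^{-ab}\sigma_j^a$, $b\in\ZZ/q$, modulo
$p^w$. Start with the list consisting of the identity matrix. For
$j=1,\ldots,l$ multiply every member by every projector of $\sigma_j$,
record the eigenvalue, and discard the products which vanish. An
idempotent matrix over $\ZZ_p$ vanishes if it vanishes modulo $p$, so
this test is exact. No list has more than $n$ members, and the last
one is $e_1,\ldots,e_r$.
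\end{proof}

A grading of $\ZZ_p\otimes R$ need not come from $R$, see Example
\ref{nodescent}. The descent is governed by the subring
\[
\Lambda:=\Big\{a\in\ZZ^r:\ \sum\nolimits_ia_ie_i\in\Mat_n(\ZZ)\Big\}
\]
of $\ZZ^r$. Its primitive idempotents are the indicator vectors of the
parts of a partition of $\{1,\ldots,r\}$. We call these parts the
\emph{blocks}. The projector of $\sigma\in U_p$ for the eigenvalue
$\xi$ is the sum of the $e_i$ with $\chi_i(\sigma)=\xi$. Hence:
\begin{equation}\label{descent}
\begin{minipage}{0.85\textwidth}
\emph{An element $\sigma\in U_p$ is associated with a grading of $R$
if and only if $i\mapsto\chi_i(\sigma)$ is constant on every block.}
\end{minipage}
\end{equation}

We find the blocks by lattice reduction, in the way van Hoeij
\cite{vH} recombines the $p$-adic factors of a polynomial. The
difficulty is the precision, because we have no polynomial bound for
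the degree of the field generated by the entries of the $e_i$. It
disappears if the entries are compared one at a time in the
coordinates given by $V$.

\begin{lem}\label{gap}
Let $a\in\ZZ^r$ and $M\in\Mat_n(\ZZ)$ have entries of absolute value
at most $B$, where $B\geq1$. If $M\equiv\sum_ia_ie_i\bmod p^w$ and
$p^w>(2n^3H^4B)^{n^3}$, then $M=\sum_ia_ie_i$.
\end{lem}

\begin{proof}
The group $U_p$ permutes the idempotents $\varepsilon_y$. By
(\ref{proj}), the $(x,y)$-entry of $Ve_iV^{-1}$ is $|U_p|^{-1}$ times
the sum of $\chi_i(\sigma)^{-1}$ over all $\sigma$ with
$\sigma\varepsilon_y=\varepsilon_x$. These $\sigma$, if there are any,
form a coset of the stabiliser of $\varepsilon_y$. So the entry is
either $0$ or an element of $\mu_q$ divided by the length of an orbit.
This length is a power of $p$ and at most $n$, and hence divides $q$.

Let $z$ be the $(x,y)$-entry of $q\delta\,V(M-\sum_ia_ie_i)V^{-1}$. By
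the preceding paragraph and Proposition \ref{coord}, it is an
algebraic integer of degree at most $n^2\varphi(q)\leq n^3$, and
\[
\|z\|\leq nH^2(n^2H^2B+nB)\leq2n^3H^4B .
\]
Since $V$ and $\delta V^{-1}$ are integral, $z\in p^w\Zb_p$. The norm
of $z$ is thus a rational integer which is divisible by $p^w$ and has
absolute value less than $p^w$. Therefore $z=0$.
\end{proof}

\begin{lem}\label{blocks}
The blocks $I$ and the integer matrices $e_I:=\sum_{i\in I}e_i$ can be
computed in polynomial time.
\end{lem}

\begin{proof}
Put $B_1:=2n^3H^2$ and $B:=2^{n^2}B_1$, and let $w$ be the least
integer with $p^w>(2n^3H^4B)^{n^3}$. It is bounded by a polynomial in
$n$ and $\log C$. By Lemma \ref{compute} we can write down a basis of
the lattice
\[
L:=\Big\{(a,M)\in\ZZ^r\times\Mat_n(\ZZ):\
M\equiv\sum\nolimits_ia_ie_i\bmod p^w\Big\},
\]
which has rank $r+n^2\leq2n^2$. If $a$ is an idempotent of $\Lambda$,
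then $M=\sum_ia_ie_i$ has $\|M\|\leq n^2H^2$. So $(a,M)$ is a vector
of $L$ of Euclidean length at most $B_1$.

By \cite[(1.7) and (1.26)]{LLL} one finds in polynomial time a basis
$v_1,v_2,\ldots$ of $L$ whose Gram--Schmidt vectors $v_i^*$ satisfy
$|v_j|^2\leq2^{i-1}|v_i^*|^2$ for $j\leq i$. A lattice vector whose
last non-zero coefficient has index $i$ has length at least $|v_i^*|$.
Let $h$ be the largest index with $|v_h^*|\leq B_1$. Then all vectors
of $L$ of length at most $B_1$ are integral combinations of
$v_1,\ldots,v_h$, and $|v_j|\leq B$ for $j\leq h$. Write
$v_j=(a^{(j)},M^{(j)})$. By Lemma \ref{gap} the vectors
$a^{(1)},\ldots,a^{(h)}$ lie in $\Lambda$, and the group $\Lambda_0$
which they generate contains all idempotents of $\Lambda$.

Join two indices $u\neq v$ by an edge if the integers
$a^{(j)}_u-a^{(j)}_v$, $1\leq j\leq h$, do not generate the unit
ideal. We claim that the blocks are the connected components of this
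graph. If $u$ and $v$ are joined, no $a\in\Lambda_0$ has
$a_u-a_v=\pm1$. So the idempotents of $\Lambda$ are constant on the
components. If $u$ and $v$ are not joined, some $a\in\Lambda_0$ has
$a_u-a_v=1$. Subtracting a constant vector, we get an element
$f_{uv}\in\Lambda$ with the value $1$ at $u$ and $0$ at $v$. The
indicator vector of a component $I$ is then
\[
1-\prod_{u\in I}\Big(1-\prod_{v\notin I}f_{uv}\Big)\in\Lambda .
\]
This proves the claim. Finally, $e_I$ is read off from its residue
modulo $p^w$, because $p^w>2n^2H^2$.
\end{proof}

It remains to put the primes together. The proof does not assume the
existence theorem of \cite{LS}. For existence proofs by commuting
automorphisms compare also \cite{vG}.

\begin{theo}\label{main}
There is a deterministic polynomial-time algorithm which, given a
reduced order $R$, computes its universal grading. The output consists
of the finite abelian group $D$, the support, and a basis of $R_d$ for
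every $d$ in the support.
\end{theo}

\begin{proof}
Let $p\leq n$ be a prime. By (\ref{descent}), the elements of $U_p$
associated with gradings of $R$ form a subgroup $U_p'$. With the data
of Lemmas \ref{compute} and \ref{blocks}, the condition
$\prod_j\sigma_j^{y_j}\in U_p'$ is an explicit system of linear
congruences modulo $q$ for the $y_j$. By solving it we obtain
polynomially many generators of $U_p'$ together with their projectors,
which are sums of the matrices $e_I$.

Let $\rho_1,\ldots,\rho_c$ be all these generators, for all primes
$p\leq n$, and let $\ZZ/q_j$ be the grading group of $\rho_j$. The
$\rho_j$ commute as automorphisms of $\Qb\otimes R$. For two of them
belonging to the same prime this is Corollary \ref{localgrad}. If they
belong to primes $p\neq p'$, with corresponding elements $\pi$ and
$\pi'$, then their commutator has finite order and is congruent to $1$
modulo $\pi$ and modulo $\pi'$. The order of each of its eigenvalues
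is a power of $p$ and a power of $p'$. So the commutator is $1$.

The projectors of the $\rho_j$ therefore commute as well, and their
products define a grading of $R$ by $\bigoplus_j\ZZ/q_j$. We compute
the at most $n$ non-zero products by successive multiplication, as in
the proof of Lemma \ref{compute}. Let $D$ be the subgroup generated by
the support. The structure of $D$ and bases of the components are
found from Smith and Hermite normal forms, which takes polynomial time
\cite{KB}.

We show that this $D$-grading is universal. Let an $E$-grading of $R$
be given, and let $E_0\subseteq E$ be generated by its support. Since
$E_0$ is generated by finitely many elements of order at most $n$, it
embeds into a finite product of the groups $\ZZ/q$ belonging to the
primes $p\leq n$. Each coordinate of the embedding induces a
$\ZZ/q$-grading of $R$. Its automorphism lies in $U_p'$, so it is a
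product $\prod\rho_j^{y_j}$ of generators belonging to $p$. This
$\ZZ/q$-grading is then induced by the homomorphism
$(d_j)\mapsto\sum y_jd_j$ on $D$. Together the coordinates give a
homomorphism $f$ from $D$ to the product. It sends every $d$ of the
support to the $E$-degree of $R_d$. As the support generates $D$, we
have $f(D)\subseteq E_0$, and $f$ is the only homomorphism $D\to E$
that induces the given grading.
\end{proof}

\section{Applications and Examples}\label{appl}

Theorem \ref{main} turns questions about the gradings of $R$ into
linear algebra over $\ZZ$. The following statement is typical.

\begin{cor}
Let a reduced order $R$, a finitely presented abelian group $E$,
elements $a_1,\ldots,a_s\in R$ and degrees
$\gamma_1,\ldots,\gamma_s\in E$ be given. In polynomial time one can
count the $E$-gradings of $R$ with $a_i\in R_{\gamma_i}$ for all $i$,
and find one if there is any.
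\end{cor}

\begin{proof}
Decompose the $a_i$ in the universal grading. The gradings in question
correspond to the homomorphisms $f:D\to E$ such that $f(d)=\gamma_i$
whenever $a_i$ has a non-zero component of degree $d$. These are
linear equations in the finite group $\Hom(D,E)$.
\end{proof}

In the same way one obtains the universal grading of $R$ as an algebra
over a given subring $A$. Its group is the quotient of $D$ by the
degrees which occur in the elements of a basis of $A$.

\begin{exam}
The order $R=\ZZ[X_1,\ldots,X_s]/(X_1^2-4,\ldots,X_s^2-4)$ has rank
$n=2^s$ and $n$ minimal primes. Its obvious $(\ZZ/2)^s$-grading is
universal, because the components have rank one and their products are
non-zero. So $R$ has exactly $n$ gradings by $\ZZ/2$. The algebra
$\QQ\otimes R\cong\QQ^n$ has one such grading for every permutation of
$n$ letters with square $1$, and there are at least $(n/2)!$ of these
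for $s\geq1$. A polynomial-time algorithm can therefore not list the
gradings of $\QQ\otimes R$.
\end{exam}

\begin{exam}\label{nodescent}
A $p$-adic grading can fail to descend for two reasons. We take $n=3$
and $p=q=2$, so that $U_2$ has order at most $2$.

(1) Let $R=\{(a,b,c)\in\ZZ^3:\ a\equiv b\bmod2,\ b\equiv c\bmod3\}$.
The exchange of the first two coordinates generates $U_2$. Its
projector for the eigenvalue $-1$ sends $(a,b,c)$ to
$\frac{a-b}2(1,-1,0)$. This matrix is rational, but it has denominator
$3$. Here $\Lambda=\{(a_1,a_2):a_1\equiv a_2\bmod3\}$, and there is
only one block.

(2) Let $R=\ZZ[X]/(X^3+X^2+2)$, an order in a cubic field. By Hensel's
lemma and completion of the square,
$\ZZ_2\otimes R\cong\ZZ_2\times\ZZ_2[Y]/(Y^2-u)$ for some
$u\in\ZZ_2$. The map $Y\mapsto-Y$ generates $U_2$. It is not rational,
since a cubic field has no automorphism of order $2$. Here $\Lambda$
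consists of the constant vectors.
\end{exam}

\section{Orders which are group rings}\label{grouprings}

We write $R=A[G]$ if $A$ is a subring of $R$ and $G$ is a group of
units which is an $A$-basis of $R$. Then $R$ is graded by $G$, and $A$
is isomorphic to the quotient of $R$ by all $g-1$, $g\in G$. As in
\cite{LSvG}, an order is called \emph{stark} if it has no such
representation with $G\neq1$. We need two results of Lenstra and
Silverberg.

\begin{itemize}
\item[(a)] In a graded order every idempotent has degree $0$. If the
order is connected, every root of unity is homogeneous \cite{LS}.
\item[(b)] The primitive idempotents of an order, and generators and
relations for its group of roots of unity, can be computed in
polynomial time \cite{LSroots}.
\end{itemize}

If every component of a grading contains a unit, then the components
are free of rank one over the ring $A$ of degree $0$. If moreover the
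degree map on the homogeneous units splits, the ring is a group ring
over $A$, cf.\ \cite[Section 1]{BKS}. We use the cyclic case:
\begin{equation}\label{split}
\begin{minipage}{0.85\textwidth}
\emph{Let $R$ be $\ZZ/m$-graded, and let $g\in\mu_m(R)$ be homogeneous
of a degree which generates $\ZZ/m$. Then $g$ has order $m$ and
$R=R_0[\langle g\rangle]$.}
\end{minipage}
\end{equation}

The uniqueness of the representation to be computed is, for reduced
orders, the main theorem of \cite{LSvG}. For completeness we derive it
by a short exchange argument of Krull--Schmidt type, which does not
use reducedness.

\begin{lem}\label{exchange}
Let $R=A[\langle g\rangle]=B[\langle h\rangle]$ be a connected order,
not necessarily reduced, where $g$ and $h$ have prime power orders
$m,m'>1$. Then $m=m'$ and $A\cong B$, or there is an order $F$ with
$A\cong F[\ZZ/m']$ and $B\cong F[\ZZ/m]$.
\end{lem}

\begin{proof}
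By (a) we have $h=ag^u$ and $g=bh^v$ with units $a\in A$ and $b\in B$.
Comparing degrees in $h^{m'}=1$ and $g^m=1$, we get
$a^{m'}=g^{um'}=1$ and $b^m=h^{vm}=1$. If $m$ and $m'$ are coprime, we
can take $u=v=0$. If they are powers of the same prime and this prime
does not divide $uv$, then $m=m'$. In that case
$R=A[\langle h\rangle]$ by (\ref{split}), and $A\cong R/(h-1)\cong B$.

In all other cases $1-uv$ is prime to $m'$. Since $a=b^{-u}h^{1-uv}$,
we get $R=B[\langle a\rangle]$ from (\ref{split}). So we may assume
$h\in A$. Write again $g=bh^v$. Now $b=h^{-v}g$, and (\ref{split})
gives $R=A[\langle b\rangle]$. So we may also assume $g\in B$. With
$F:=R/(g-1,h-1)\cong B/(g-1)$ we obtain
$A\cong R/(g-1)\cong F[\ZZ/m']$, and by symmetry $B\cong F[\ZZ/m]$.
The ring $F$ is an order because it embeds into $A$.
\end{proof}

\begin{prop}\label{unique}
Every order $R$ has a representation $R=A[G]$ with $A$ stark. The ring
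$A$ and the group $G$ are unique up to isomorphism.
\end{prop}

\begin{proof}
Existence follows by induction on the rank. Let $R=A[G]=B[G']$ with
$A$ and $B$ stark. Suppose first that $R$ is connected, and use
induction on the rank. If $R$ is not stark, write $G=G_1\times Z$ and
$G'=G_1'\times Z'$ with $Z$ and $Z'$ cyclic of prime power orders
greater than $1$. We apply Lemma \ref{exchange} to $A[G_1]$ and
$B[G_1']$. In the first case the induction hypothesis gives the claim
at once. In the second case write $F=F_0[J]$ with $F_0$ stark. By
induction $A\cong F_0\cong B$, $G_1\cong J\times Z'$ and
$G_1'\cong J\times Z$. Hence $G\cong G'$.

In general let $R_i=A_i[G_i]$ be the connected factors of $R$, with
$A_i$ stark. By (a), a representation $R=B[G']$ splits into
representations $R_i\cong B_i[G']$ with $B=\prod_iB_i$. By the
connected case $B_i\cong A_i[J_i]$ and $G_i\cong J_i\times G'$ for
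some groups $J_i$. If $B$ is stark, the $J_i$ have no common
non-trivial direct factor. So the multiplicity of a cyclic factor of
prime power order in $G'$ is the least of its multiplicities in the
$G_i$. This determines $G'$, the $J_i$ and $B$.
\end{proof}

\begin{theo}\label{groupalg}
There is a deterministic polynomial-time algorithm which, given a
reduced order $R$, computes a stark subring $A$ and a group $G$ of
roots of unity with $R=A[G]$. In particular, one can decide in
polynomial time whether $R$ is a group ring of a non-trivial group.
\end{theo}

\begin{proof}
Let $m$ be a prime power with $1<m\leq n$. We first decide whether
$R=A[\langle g\rangle]$ for some $A$ and some $g$ of order $m$, and we
find $A$ and $g$ if they exist. By (a) this holds for $R$ if and only
if it holds for every connected factor. These factors are computed by
(b), so let $R$ be connected.

Compute the universal grading by Theorem \ref{main}, and generators of
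$\mu_m(R)$ by (b). By (a) there is a bilinear map
\[
\mu_m(R)\times\Hom(D,\ZZ/m)\longrightarrow\ZZ/m,\qquad
(g,f)\longmapsto f(\deg g).
\]
If $R=A[\langle g\rangle]$, it takes the value $1$, by the universal
property. Conversely, if $f(\deg g)$ is a unit, then (\ref{split})
gives $R=A[\langle g\rangle]$ with $A=\bigoplus_{f(d)=0}R_d$. The
non-units of $\ZZ/m$ form a subgroup. So it suffices to try the pairs
of generators, and the test takes polynomial time.

If the test fails for all $m$, then $R$ is stark. Otherwise we repeat
the procedure with $A$ in place of $R$. The rank is at least halved
each time, and $G$ is generated by the elements $g$ found along the
way. Each intermediate subring is the part of degree $0$ of a grading
of the original order $R$, hence a sum of components of its universal
grading. If we give it by its basis in Hermite normal form, its
description is bounded by one fixed polynomial in $n$ and $\log C$.
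The whole procedure therefore takes polynomial time.
\end{proof}

\end{document}
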